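# A short proof that twin-ordered matrices have compact representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilipczuk, Sokołowski and Zych-Pawlewicz proved that a $d$-twin-ordered $n\times n$ binary matrix can be stored in $O_d(n)$ bits, with $O(\log\log n)$ query time and $O_d(n\log n\log\log n)$ construction time. We give a short proof from the definitions. It uses no extremal theorem, no enumeration theorem and no geometric data structure as a black box. It also gives better bounds: the space is $O(dn)$ bits, which is optimal in both $d$ and $n$, and the construction takes linear time.

## 1. Introduction

A *division* of a binary matrix partitions its rows into blocks of consecutive rows, and its columns into blocks of consecutive columns. A row block and a column block intersect in a *zone*.

A *contraction sequence* starts with the division into single rows and single columns. Each step merges two consecutive row blocks or two consecutive column blocks, until one zone remains. The matrix is *$d$-twin-ordered* [2] if it has a contraction sequence in which, at all times, every row block and every column block contains at most $d$ non-constant zones.

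We use the standard word RAM with $\Theta(\log n)$-bit words. Logarithms are binary unless a base is shown. Without loss of generality, $d\ge1$ and $n\ge4$.

### Previous results

**Theorem A** (Pilipczuk, Sokołowski and Zych-Pawlewicz [1]). *Fix $d$. Let $M$ be a $d$-twin-ordered $n\times n$ binary matrix, given by $O_d(n)$ rectangles that partition its $1$-entries. In time $O_d(n\log n\log\log n)$ one can construct a data structure of $O_d(n)$ bits that returns any entry of $M$ in worst-case time $O(\log\log n)$.*

The proof in [1] stores one copy of each distinct zone at each of $O(\log\log n)$ scales.

- Its space analysis classifies zones and groups them into strips. It invokes the exclusion of mixed minors [2], the Marcus–Tardos theorem [3], and the $2^{O_d(n)}$ bound on the number of $d$-twin-ordered matrices [4]. The resulting bound is at least exponential in $d$.
- Its construction must find equal zones without reading the whole matrix. This takes an oracle for submatrix types, built on orthogonal point location [5] and range emptiness [6], and a greedy covering algorithm with its own structural analysis.

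I know of no other proof of Theorem A. Two later results are close to it. Kozma and Opler [7] store permutations avoiding a fixed pattern in $O(n)$ bits, with linear construction time, constant-time access and $O(\log\log n)$-time range counting. Their result concerns permutation matrices and uses a balanced decomposition based on the Marcus–Tardos theorem. Bosek et al. [8] give a dynamic structure for twin-ordered matrices. It uses $O_d(n\log n)$ bits, has expected query time $O(\log\log n)$, and relies on [5].

### What is new

We give an elementary, self-contained proof of a stronger statement.

**Theorem 1.** *Let $M$ be a $d$-twin-ordered $n\times n$ binary matrix, given by $\ell$ rectangles that partition its $1$-entries. In deterministic time $O(dn+\ell)$ one can construct a data structure of $O(dn)$ bits that returns any entry of $M$ in worst-case time $O(\log\log n)$. All hidden constants are absolute. The algorithm needs neither $d$ nor a contraction sequence.*

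Taking $\ell=O_d(n)$ gives Theorem A. As in [1], the space bound refers to the finished structure, not to the working memory of the construction.

The simplification comes from never comparing zones. We express each entry as the parity of the number of points of a set $P$ in a quadrant. A direct charging argument shows that $P$ occupies few cells at every scale. At each scale we place the occupied cells side by side and store $O(1)$ bits per subcell. All scales are treated alike, and the only algorithmic tools are counting sort, prefix sums and a table of bit counts.

### Credit for ideas

- Polynomially growing scales are used in [1], which credits the idea to [5]. The range counting structure of [7] also has $\Theta(\log\log n)$ levels.
- The set $P$ is the discrete derivative of $M$ modulo $2$. Kozma, Lee and Opler [9] use the sparsity of the discrete derivative for matrix multiplication; see also [10].
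- Examining the moment when a block swallows a prescribed interval comes from the proof in [2] that twin-ordered matrices exclude mixed minors.
- Storing only the children of occupied cells and navigating by rank queries [11] is the idea of $k^2$-trees [12], which were applied to range counting in [13]. Range counting by ranks in bit strings goes back to Chazelle [14].
- The order of lines in Section 3 is borrowed from the wavelet matrix [15].

## 2. The odd points of a matrix

Index the rows and columns of $M$ by $1,\dots,n$, and set $M[i,j]=0$ outside this range. For $0\le x,y\le n$, *horizontal line $x$* runs between rows $x$ and $x+1$, and *vertical line $y$* runs between columns $y$ and $y+1$. They cross at the point $(x,y)$. Define
$$D(x,y)=\bigl(M[x,y]+M[x+1,y]+M[x,y+1]+M[x+1,y+1]\bigr)\bmod 2,$$
$$P=\{(x,y)\in\{0,\dots,n\}^2: D(x,y)=1\}.$$

**Lemma 2.**

(a) *For $1\le i,j\le n$, the entry $M[i,j]$ is the parity of $|\{(x,y)\in P: x<i,\ y<j\}|$.*

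(b) *Every horizontal or vertical line contains an even number of points of $P$.*

(c) *$P$ consists of the points that are corners of an odd number of the input rectangles.*

*Proof.* Modulo $2$, the sum of $D(x,y)$ over $0\le x<i$ and $0\le y<j$ telescopes to $M[0,0]+M[i,0]+M[0,j]+M[i,j]=M[i,j]$. This gives (a).

The sum of $D$ along a whole line telescopes to four entries outside the matrix, all zero. This gives (b).

For the indicator matrix of one rectangle, $D$ equals $1$ exactly at the four corners. The matrix $M$ is the sum of these indicator matrices, and $D$ is linear in $M$ modulo $2$. This gives (c). ∎

The next lemma is our only use of the hypothesis that $M$ is $d$-twin-ordered.

**Lemma 3.** *Partition $\{0,\dots,n\}$ into $m$ intervals. Then $P$ meets at most $8dm$ of the $m^2$ products $A\times B$ of these intervals.*

*Proof.* At most $4m$ products involve an interval containing $0$ or $n$. Set these intervals and products aside. Each remaining interval defines a *band* of horizontal lines and a band of vertical lines, so there are at most $2m$ bands.

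Fix a contraction sequence witnessing that $M$ is $d$-twin-ordered. Each step erases the line separating the two merged blocks. Say that a band *dies* when its last remaining line is erased. Every band dies, and no two die in the same step. Charge each remaining product $A\times B$ that meets $P$ to whichever of its two bands dies first.

We claim that each band is charged at most $2d$ times. By symmetry, consider a horizontal band $A$, and look at the division just after $A$ dies. A single row block $R$ now contains rows $x$ and $x+1$ for all $x\in A$.

Suppose $A\times B$ is charged to $A$, and choose $(x,y)\in P\cap(A\times B)$. Since $D(x,y)=1$, rows $x$ and $x+1$ differ in column $y$ or in column $y+1$. Let $C=\{a+1,\dots,a'\}$ be the column block containing that column. Then the zone $R\times C$ is non-constant, and $a\le y\le a'$.

All vertical lines strictly between $a$ and $a'$ are erased. The interval $B$ contains $y$ and is still alive, so it contains $a$ or $a'$. There are at most $d$ choices for $C$, and each leaves at most two choices for $B$. This proves the claim.

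The total is at most $4m+2m\cdot 2d\le 8dm$. ∎

## 3. The data structure

If $P$ is empty, then $M=0$ and we record only this fact. Assume from now on that $P\ne\emptyset$.

### Scales

Let $s_0=1$ and $s_{k+1}=s_kb_k$, where $b_k$ is the power of two satisfying
$$\sqrt{s_k}<b_k\le2\sqrt{s_k}.$$
Let $L$ be the first index with $s_L>n$. Since $s_1=2$ and $s_{k+1}>s_k^{3/2}$, we have $L\le 2+\log_{3/2}\log n$.

For $0\le k\le L$, let $P_k$ be the *multiset* of the points $(\lfloor x/s_k\rfloor,\lfloor y/s_k\rfloor)$ for $(x,y)\in P$. Let $S_k$ be the *set* of points occurring in $P_k$. Points of $P_k$ are always counted with multiplicity. By Lemma 2(b), every horizontal or vertical line contains an even number of points of $P_k$.

Lemma 3, applied to the intervals on which $\lfloor x/s_k\rfloor$ is constant, gives
$$|S_k|\le 8d\,(n/s_k+1).\tag{1}$$
The numbers $s_0,\dots,s_{L-1}$ are distinct powers of two not exceeding $n$. Summing two geometric series therefore gives
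$$\sum_{k<L}b_k^2\,|S_{k+1}|\ \le\ 8d\sum_{k<L}\Bigl(\frac{2n}{\sqrt{s_k}}+4s_k\Bigr)\ \le\ 8d\,(7n+8n)=120\,dn.\tag{2}$$
We may thus spend $O(b_k^2|S_{k+1}|)$ bits and time on level $k$.

### States

Define strict total orders $\prec_k$ on the nonnegative integers as follows. The order $\prec_L$ is the usual one. For $k<L$, compare two integers first by their remainders modulo $b_k$, and break ties by comparing their quotients under $\prec_{k+1}$. These orders appear only in the analysis.

The *level-$k$ state* of a point $z=(i,j)$ with nonnegative integer coordinates consists of four numbers:
$$\begin{aligned}
e_k(z)&=1\text{ if }z\in S_k,\text{ and }0\text{ otherwise},\\
r_k(z)&=\#\{(x,y)\in S_k:\ x\prec_k i\ \text{ or }\ (x=i\text{ and }y<j)\},\\
c_k(z)&=\#\{(x,y)\in S_k:\ y\prec_k j\ \text{ or }\ (y=j\text{ and }x<i)\},\\
f_k(z)&=\#\{(x,y)\in P_k:\ x<i\text{ and }y<j\}\bmod 2.
\end{aligned}$$
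Thus $r_k$ numbers the points of $S_k$ from $0$ to $|S_k|-1$, one horizontal line at a time, each from left to right. The function $c_k$ does the same with vertical lines.

By Lemma 2(a), $M[i,j]=f_0(i,j)$. A query will compute one state per level, from level $L$ down to level $0$.

### What is stored

Fix $k<L$, and write $b=b_k$ and $N=|S_{k+1}|$. The *parent* of a point $(x,y)$ is $(\lfloor x/b\rfloor,\lfloor y/b\rfloor)$. The points with a given parent form a $b\times b$ *cell*. The cells meeting $S_k$ are exactly those whose parent lies in $S_{k+1}$.

Place these $N$ cells side by side, in the order given by $r_{k+1}$. They form an array with $b$ rows and $bN$ columns, which we call the *shelf*. Explicitly, a point $(x,y)$ with parent $(X,Y)\in S_{k+1}$ goes to
$$\text{row }\ x\bmod b,\qquad\text{column }\ b\,r_{k+1}(X,Y)+(y\bmod b).\tag{3}$$
This is a bijection from the union of the $N$ cells onto the shelf. We store two bit arrays, indexed from $0$:

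- The string $E_k$, of length $b^2N$, lists the shelf row by row. It has a $1$ at each position occupied by a point of $S_k$.
- The entry $H_k[u,q]$, for $0\le u<b$ and $0\le q\le bN$, is the parity of the number of points of $P_k$ that lie in both the first $u$ rows and the first $q$ columns of the shelf.

We also store the arrays $E'_k$ and $H'_k$ defined in the same way with the two coordinates exchanged. In their definition, $c_{k+1}$ replaces $r_{k+1}$.

Write $\operatorname{rank}(E,p)$ for the number of ones among the first $p$ bits of a string $E$.

**Lemma 4.** *Let $z=(i,j)=(bI+u,\ bJ+v)$ with $0\le u,v<b$. Let $(e,r,c,f)$ be the level-$(k+1)$ state of $(I,J)$. Put $q=br+ev$ and $q'=bc+eu$. Then*
$$\begin{aligned}
e_k(z)&=E_k[ubN+q]\ \text{ if }e=1,\text{ and }0\text{ otherwise},\\
r_k(z)&=\operatorname{rank}(E_k,\ ubN+q),\\
c_k(z)&=\operatorname{rank}(E'_k,\ vbN+q'),\\
f_k(z)&=\bigl(f+H_k[u,q]+H'_k[v,bc]\bigr)\bmod2.
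\end{aligned}$$

*Proof.* If $e=0$, the cell of $z$ misses $S_k$. If $e=1$, then $z$ goes to position $(u,q)$ of the shelf. This proves the first formula.

Now let $(x,y)\in S_k$ have parent $(X,Y)$. We claim that
$$(x,y)\text{ goes to one of the first }q\text{ columns}\iff X\prec_{k+1}I\ \text{ or }\ (X=I\text{ and }y<j).\tag{4}$$
To see this, put $t=r_{k+1}(X,Y)$ and compare $(X,Y)$ with $(I,J)$ in the order defining $r_{k+1}$.

- If $(X,Y)$ comes earlier, then $t<r$. The column is less than $br\le q$, and both sides of (4) hold.
- If $(X,Y)$ comes later, then $t\ge r+e$. The column is at least $b(r+e)\ge q$, and both sides fail.
- If they are equal, then $t=r$ and $e=1$. Both sides say that $y\bmod b<v$.

The number $\operatorname{rank}(E_k,ubN+q)$ counts the points of $S_k$ with $x\bmod b<u$, together with those that have $x\bmod b=u$ and satisfy the right side of (4). By the definition of $\prec_k$, these are exactly the points with $x\prec_k i$, or with $x=i$ and $y<j$. This proves the second formula. The third is symmetric.

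For the last formula, split the quadrant $\{x<i,\ y<j\}$ into three disjoint regions:
$$Q_0=\{x<bI,\ y<bJ\},\qquad Q_1=\{bI\le x<i,\ y<j\},\qquad Q_2=\{x<bI,\ bJ\le y<j\}.$$
The multiset $P_{k+1}$ consists of the parents of the points of $P_k$. Hence the number of points of $P_k$ in $Q_0$ has parity $f$.

By (4), the points counted by $H_k[u,q]$ are those in $Q_1$ and those with $x\bmod b<u$ and $\lfloor x/b\rfloor\prec_{k+1}I$. The latter condition depends only on $x$. It therefore selects whole horizontal lines, which contribute an even number of points. So $H_k[u,q]$ is the parity for $Q_1$.

Finally, apply the preceding paragraph, with the coordinates exchanged, to the point $(bI,j)$. This point also has parent $(I,J)$, and its offset $u$ is $0$. We obtain that $H'_k[v,bc]$ is the parity for $Q_2$. ∎

## 4. Proof of Theorem 1

**Rank queries.** Let $\tau=\lceil\frac12\log n\rceil$. Cut each string $E_k$ and $E'_k$ into chunks of $\tau$ bits, and store the rank at every chunk boundary in $O(\log n)$ bits. Also store one shared table giving the number of ones in every $\tau$-bit string. This table takes $O(\sqrt n\log n)=O(n)$ bits and construction time.

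A rank query adds a stored rank to the table entry for a masked chunk, in constant time. For a string of length $m$, the stored ranks take $O(m+\log n)$ bits and are computed in one scan.

**Space.** Level $k$ stores its four bit arrays, the chunk ranks, and $O(1)$ words holding $s_k$, $b_k$, $|S_{k+1}|$ and the array addresses. This is $O(b_k^2|S_{k+1}|+\log n)$ bits. By (2), the total is $O(dn+L\log n)=O(dn)$ bits.

**Query.** Given $(i,j)$, put $z_k=(\lfloor i/s_k\rfloor,\lfloor j/s_k\rfloor)$. At level $k$, the parent of $z_k$ is $z_{k+1}$. Since $s_L>n$, we have $z_L=(0,0)$ and $S_L=\{(0,0)\}$. So the level-$L$ state of $z_L$ is $(1,0,0,0)$.

For $k=L-1,\dots,0$, compute the level-$k$ state of $z_k$ by Lemma 4. Return $f_0(z_0)=M[i,j]$. All numbers involved have $O(\log n)$ bits, so each step takes constant time. The query takes $O(L)=O(\log\log n)$ time in the worst case.

**Construction.** There are three stages.

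1. *Find $P$.* Sort the $4\ell$ rectangle corners lexicographically by two passes of counting sort. Keep one copy of each point that occurs an odd number of times. By Lemma 2(c), this gives $P=S_0$ in time $O(n+\ell)$.

2. *Go up.* For $k=0,\dots,L-1$, sort the points of $S_k$ by their parents in the same way, and group those with equal parents. This gives the list $S_{k+1}$ and a temporary pointer from each point to its parent. Adding the multiplicities in each group gives the multiplicities in $P_{k+1}$. Coordinates are at most $n/s_k$, so by (1) this takes time $O(|S_k|+n/s_k)=O(dn/s_k)$. The sum over all levels is $O(dn)$.

3. *Go down.* The single point of $S_L$ has $r_L=c_L=0$. For $k=L-1,\dots,0$, the values $r_{k+1}$ and $c_{k+1}$ are already known on $S_{k+1}$, so (3) gives the shelf position of every point of $S_k$. Mark these positions in $E_k$. Write the multiplicities modulo $2$ into an initially zero array $W$ of the shape of the shelf. Fill $H_k$ using $H_k[0,\cdot]=H_k[\cdot,0]=0$ and
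$$H_k[u+1,q+1]\equiv H_k[u,q+1]+H_k[u+1,q]+H_k[u,q]+W[u,q]\pmod2.$$
Build $E'_k$ and $H'_k$ symmetrically, and compute the chunk ranks. Then obtain $r_k$ and $c_k$ on $S_k$ from Lemma 4. Since $|S_k|\le b_k^2|S_{k+1}|$, the level takes time $O(b_k^2|S_{k+1}|)$. By (2), the sum over all levels is $O(dn)$.

The total construction time is $O(dn+\ell)$. Neither $d$ nor the contraction sequence is used outside the analysis. ∎

**Remark (the space bound is optimal).** Let $1\le d\le n$, and take any matrix that is zero outside its first $d$ columns. Merge its rows into one growing block, and then merge its columns. Throughout, each row block has at most $d$ non-constant zones and each column block has at most one. Hence at least $2^{dn}$ matrices are $d$-twin-ordered, and any representation needs $dn$ bits in the worst case.

Together with Theorem 1, this shows that the number of $d$-twin-ordered $n\times n$ binary matrices is $2^{\Theta(dn)}$. The enumeration bound used as an ingredient in [1] is thus a consequence of the present proof.
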